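\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ch}{Ch}
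\DeclareMathOperator{\Socle}{Socle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{{\sf A short proof of the edge-of-wedge type embedding theorem
for $\U(m,n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matumoto described the socle of a degenerate principal series of
$\U(m,n)$ with a finite-dimensional quotient. It is a direct sum of
derived functor modules, and it is the image of an invariant differential
operator. We deduce this theorem, including the existence of the
operator, from an elementary computation of Euler characteristics on flag
varieties and standard facts on localization.
\end{abstract}

\section*{\S\,\,0.\quad Introduction}

Let $V=V_+\oplus V_-$ be an orthogonal decomposition of a complex vector
space with a positive definite Hermitian form $(\ ,\ )$, where
$\dim V_+=m$ and $\dim V_-=n$. Let $\theta$ act on $V_\pm$ by $\pm1$, and
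let $G=\U(m,n)$ be the isometry group of the form $(v,\theta w)$. We put
$K=\U(V_+)\times\U(V_-)$. The complexifications of these groups are
$G_\C=\GL(V)$ and $K_\C=\GL(V_+)\times\GL(V_-)$, and $\fg$ is the Lie
algebra of $G_\C$.

Fix positive integers $k_1,\dots,k_s$ whose sum $k$ is at most
$\min\{m,n\}$. We put $\ell=2s+1$, $i'=\ell+1-i$, and
\[
 \bc=(c_1,\dots,c_\ell)=(k_1,\dots,k_s,\,m+n-2k,\,k_s,\dots,k_1).
\]
Thus $c_i=c_{i'}$. Choose a flag
$x=(0=x_0\subseteq\cdots\subseteq x_\ell=V)$ such that
$\dim x_i/x_{i-1}=c_i$ and $x_{\ell-i}=x_i^\perp$ for the indefinite form.
Its stabilizers in $G$, $G_\C$, and $\fg$ are denoted by $P$, $P_\C$, and
$\fp$, and $\fn$ is the nilradical of $\fp$. We put $X=G_\C/P_\C$ and
$d=\dim X$.

We regard $\eta\in\Z^\ell$ as the character
$\xi_\eta(p)=\prod_i\det(p|_{x_i/x_{i-1}})^{\eta_i}$ of $P_\C$, and we put
$\eta'=(\eta_\ell,\dots,\eta_1)$. The character on $\bigwedge^d\fn$ is
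denoted by $2\delta$. The unnormalized degenerate principal series and
generalized Verma module are
\begin{align*}
 I(\eta)&=\{f\in C^\infty(G)\mid f(\gamma p)=\xi_\eta(p)^{-1}f(\gamma)\ \
 (\gamma\in G,\ p\in P)\}_{K\text{-finite}},\\
 M(\eta)&=U(\fg)\otimes_{U(\fp)}\C_\eta .
\end{align*}

Fix $\lambda\in\Z^\ell$ with $\lambda_1\geqslant\cdots\geqslant\lambda_\ell$.
A $\theta$-stable parabolic subalgebra $\fq$ conjugate to $\fp$ is the
stabilizer of a $\theta$-stable flag in $X$. Its Levi subgroup is
$\prod_i\U(m_i,n_i)$ with $m_i+n_i=c_i$. We denote by $A_\fq(\lambda)$ the
derived functor module attached to the character $\prod_i\det^{\lambda_i}$,
normalized as in [Vogan-Zuckerman 1984]. We write $\Dim$ for the
Gelfand-Kirillov dimension. In this article we give a new proof of the main
result of [Matumoto 2003], which is Theorem 2.10.2 there.

\medskip\noindent
{\bf Theorem A}\quad (Theorem 3.3.1)

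{\it
{\rm(1)} $\Socle(I(\lambda+2\delta))\cong\bigoplus_\fq A_\fq(\lambda)$.
Here $\fq$ runs over the $K_\C$-conjugacy classes of $\theta$-stable
parabolic subalgebras that are $G_\C$-conjugate to $\fp$ and satisfy
$\Dim A_\fq(\lambda)=d$.

{\rm(2)} There is an embedding
$M(-\lambda-2\delta)\hookrightarrow M(-\lambda')$. The image of the induced
intertwining operator $I(\lambda')\to I(\lambda+2\delta)$ is the socle of
$I(\lambda+2\delta)$.
}
\medskip

In the notation of [Matumoto 2003],
$\lambda=(u_1,\dots,u_s,h,v_s,\dots,v_1)$ and the index set in (1) is
${\mathbb O}(\bc)$. The module $I(\lambda+2\delta)$ is
${}^nI^\kappa_{m,n}[{\bf u}+\delta^\kappa_{m,n};h;{\bf v}-\delta^\kappa_{m,n}]$,
where we read $\delta^\kappa_{m,n}$ as the shift by $\delta$, as the proof
there does. The case $\lambda=0$ is Theorem E of that paper: the Dolbeault
cohomologies of the canonical bundle on the good open $G$-orbits in $X$
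make up the socle of $I(2\delta)$ (Corollary 3.3.2).

The difficult point is to find the constituents of dimension $d$ and their
multiplicities. The original proof starts from the decomposition formula of
[Matumoto 1996] and the algorithm for associated varieties in [Trapa 2001].
It uses a coincidence of primitive ideals from [Borho-Jantzen 1977] and the
classification of irreducible modules by annihilator and associated variety
in [Barbasch-Vogan 1983]. It then reorders the parameters by an induction
with translation functors through singular infinitesimal characters. The
embedding in (2) is taken from the criterion of [Matumoto 1993] in terms of
Duflo involutions. The later paper [Matumoto-Trapa 2007] identifies the
constituents of maximal dimension for ${\rm Sp}(p,q)$ and ${\rm SO}^*(2n)$
as well as for $\U(m,n)$. As far as we know, its method also rests on
annihilators and associated varieties.

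We use none of these results. Under localization, $I(\lambda')$ corresponds
to the characteristic function of the open $K_\C$-orbit $Q\subseteq X$. The
modules $A_\fq(\lambda)$ correspond to the components of the fixed point set
$X^\theta$. We show that $\one_Q$ and $\pm\one_{X^\theta}$ differ by Radon
transforms from flag varieties of dimension less than $d$. Such terms cannot
contribute a constituent of dimension $d$.

\medskip
{\it Example.}\quad Let $G=\U(k,k)$ and $s=1$, so that $X$ is the
Grassmannian of $k$-planes $F$. Put $r(F)=\dim(F\cap\theta F)$. Then
$Q=\{r=0\}$ and $X^\theta=\{r=k\}$, and
\[
 \one_Q=(-1)^k\one_{X^\theta}+\sum_{j<k}(-1)^j\binom{r}{j}.
\]
The number $\binom{r(F)}{j}$ is the Euler characteristic of the variety of
$\theta$-stable $j$-planes in $F$. So the $j$-th term is a Radon transform
from the Grassmannian of $j$-planes, whose dimension is less than $d$.
\medskip

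The general identity is Proposition 1.3.2. A similar identity for the open
Bruhat cell gives the embedding in (2). We translate both identities into
$\cD$-modules in \S2 and prove the theorem in \S3.

Several ingredients are not new. The operators in 1.2 are a group form of
the action of $\mathfrak{gl}_\ell$ on flag varieties in
[Beilinson-Lusztig-MacPherson 1990] and [Ginzburg 1991]. Bounding $\Dim$ by
the moment map is an idea of [Borho-Brylinski 1985]. The duality argument in
3.3 is Matumoto's, and we give it in full. The new step is Proposition 1.3.2
and its use through Proposition 2.2.2. We do not discuss the other results
of [Matumoto 2003], which concern other groups or non-dominant parameters.

\setcounter{section}{1}\setcounter{subsection}{0}
\section*{\S\,\,1.\quad Constructible functions on flag varieties}

\subsection{Notations}

Let $\cX$ be the variety of all flags
$F=(0=F_0\subseteq F_1\subseteq\cdots\subseteq F_\ell=V)$. Its components
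are the varieties $X_\bb$ on which $\dim F_i/F_{i-1}=b_i\geqslant0$. We have
$X=X_\bc$ and
\begin{equation}\label{dim}
 \dim X_\bb=\tfrac12\Bigl((m+n)^2-\sum_i b_i^2\Bigr).
\end{equation}
The set of $\theta$-stable flags is denoted by $\cX^\theta$.

A basis of $V$ is {\it adapted} to $F$ if each $F_i$ is spanned by a part of
it. The {\it level} $F(v)$ of a basis vector $v$ is the least $i$ with
$v\in F_i$. Any two flags $F,F'$ have a common adapted basis. The number of
its vectors with given levels $(F(v),F'(v))$ depends only on $F$ and $F'$.

For a constructible function $\phi:Y\to\Z$ on a complex variety, we put
$\int_Y\phi=\sum_a a\,\chi_c(\phi^{-1}(a))$, where $\chi_c$ is the Euler
characteristic with compact supports. This integral satisfies Fubini's
theorem. If a torus $T$ acts on $Y$ and preserves $\phi$, then
\begin{equation}\label{loc}
 \int_Y\phi=\int_{Y^T}\phi
\end{equation}
by [Bia{\l}ynicki-Birula 1973].

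\subsection{Radon transforms}

For an $\ell\times\ell$ integer matrix $g$, we define
\[
 t_g(F,F')=\prod_v g_{F(v),F'(v)},\qquad
 (T_g\phi)(F)=\int_{F'\in\cX}t_g(F,F')\,\phi(F').
\]
Here $v$ runs over a common adapted basis. The kernel $t_g$ is
$G_\C$-invariant, and $T_1$ is the identity.

\begin{lem}\label{law}
$T_gT_h=T_{gh}$.
\end{lem}

\begin{proof}
Choose a basis adapted to both $F$ and $F''$. Its diagonal torus fixes $F$
and $F''$. A fixed point $F'\in\cX$ amounts to an arbitrary choice of a level
$j$ for each basis vector. Hence (\ref{loc}) gives
\[
 \int_{F'}t_g(F,F')\,t_h(F',F'')
 =\prod_v\sum_j g_{F(v),j}\,h_{j,F''(v)}=t_{gh}(F,F'').\qedhere
\]
\end{proof}

Let $E_{ij}$ be the matrix units. We denote by $\Sigma$ the subgroup of
$\SL(\ell,\Z)$ generated by the matrices
\[
 1+zE_{ij}\qquad(z\in\Z,\ \ i\neq j,\ \ c_j\geqslant c_i).
\]
Let $C\subseteq X$ be the open Bruhat cell, which consists of the flags $F$
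with $F_i\oplus x_{\ell-i}=V$ for all $i$.

\begin{lem}\label{cell}
There is $w\in\Sigma$ such that $(T_w\one_{\{x\}})|_X=\pm\one_C$.
\end{lem}

\begin{proof}
Since $c_i=c_{i'}$, the matrix
$w=\prod_{i\leqslant s}(1+E_{ii'})(1-E_{i'i})(1+E_{ii'})$ lies in $\Sigma$.
It is antidiagonal with entries $\pm1$. So $t_w(F,x)$ vanishes unless
$F(v)=x(v)'$ for every $v$, that is, unless $F\in C$. On $C$ it is a
constant sign.
\end{proof}

\subsection{The open $K_\C$-orbit}

The stabilizer of a flag $F$ contains a $\theta$-stable maximal torus of
$G_\C$ ([Matsuki 1979]). The weight lines of this torus are permuted by
$\theta$, so $F$ has an adapted basis which $\theta$ permutes up to sign. If
$v$ and $\theta v$ are independent and have the same level, we replace them
by $v\pm\theta v$. Then $V$ is a direct sum of $\theta$-stable
{\it summands} of two kinds:
\begin{itemize}
\item {\it lines} $\C v$ of some level $i=F(v)$;
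\item {\it planes} $\C v\oplus\C\theta v$ of some levels
$i=F(v)<j=F(\theta v)$.
\end{itemize}
In particular, $K_\C$ has finitely many orbits on $\cX$. We put
\[
 Q=\{F\in X\mid F_i\oplus\theta F_{\ell-i}=V\text{ for all }i\}.
\]
A flag $F\in X$ lies in $Q$ if and only if all its lines have level $s+1$
and all its planes have levels of the form $i,i'$. Hence the open set $Q$ is
a single $K_\C$-orbit.

On $\Z^\ell$, with standard basis $e_1,\dots,e_\ell$, we define a linear
form and a skew-symmetric form by
\[
 \eps(y)=\sum_p y_p,\qquad \omega(y,z)=\sum_{p,q}\sgn(p-q)\,y_pz_q .
\]
We write $g_i$ for the $i$-th row of a matrix $g$.

\begin{lem}\label{prod}
The value of $T_g\one_{\cX^\theta}$ at $F$ is a product over the summands of
$F$. A line of level $i$ contributes $\eps(g_i)$. A plane of levels $i<j$
contributes $\eps(g_i)\eps(g_j)+\omega(g_i,g_j)$.
\end{lem}

\begin{proof}
The torus acting by a scalar on each summand fixes $F$ and commutes with
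$\theta$. Its fixed points in $\cX^\theta$ are the direct sums of
$\theta$-stable flags in the summands, and $t_g$ is multiplicative for direct
sums. By (\ref{loc}), it suffices to treat one summand.

For a line we get $\sum_pg_{ip}=\eps(g_i)$. In a plane, a $\theta$-stable
flag $F'$ is a choice of levels for the two eigenvectors $v\pm\theta v$. If
both levels are $p$, then $t_g(F,F')=g_{ip}g_{jp}$. Suppose the levels are
$p>q$, which happens in two ways. Then $v$ and the eigenvector of level $q$
form a common adapted basis, with levels $(i,p)$ and $(j,q)$. So
$t_g(F,F')=g_{ip}g_{jq}$. The total is
\[
 \sum_pg_{ip}g_{jp}+2\sum_{p>q}g_{ip}g_{jq}
 =\eps(g_i)\eps(g_j)+\omega(g_i,g_j).\qedhere
\]
\end{proof}

\begin{prop}\label{key}
There is $g\in\Sigma$ such that $(T_g\one_{\cX^\theta})|_X=\pm\one_Q$.
\end{prop}

\begin{proof}
We list the sets $\{i,i'\}$ $(1\leqslant i\leqslant s+1)$ so that $c_i$
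weakly decreases along the list. Let $S_i$ be the union of the sets which
precede $\{i,i'\}$. We define the rows of $g$ as follows.
\begin{itemize}
\item For $i\leqslant s$, let $r_1<\cdots<r_a$ be the elements of $S_i$
between $i$ and $i'$. We put
\[
 g_i=e_i+2\sum_{p=1}^a(-1)^pe_{r_p}-(-1)^ae_{i'},\qquad g_{i'}=e_{i'}.
\]
\item Let $r_{-b}<\cdots<r_b$ be the elements of $S_{s+1}\cup\{s+1\}$, so
that $r_0=s+1$. We put $g_{s+1}=\sum_{p=-b}^b(-1)^pe_{r_p}$.
\end{itemize}
Order the indices according to the list, with $i'$ before $i$ for
$i\leqslant s$. Each $g_j-e_j$ is a combination of earlier basis vectors.
So $g$ is unitriangular for this order, and $g\in\Sigma$.

We have $\omega(y,e_q)=\sum_{p>q}y_p-\sum_{p<q}y_p$. For $i\leqslant s$, the
partial sums of the displayed coefficients of $g_i$ are
$1,-1,\dots,(-1)^a,0$. Therefore
\[
 \eps(g_i)=0,\qquad \omega(g_i,e_{i'})=\pm1,\qquad
 \omega(g_i,e_q)=0\quad(q\in S_i).
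\]
The $2b+1$ nonzero entries of $g_{s+1}$ alternate, so
\[
 \eps(g_{s+1})=\pm1,\qquad \omega(g_{s+1},e_q)=0\quad(q\in S_{s+1}).
\]
If $j\in S_i$, then $g_j$ is supported in $S_i$, and hence
$\omega(g_i,g_j)=0$. For $i\leqslant s$, either $s+1\in S_i$ or
$i\in S_{s+1}$. Thus
\begin{equation}\label{orth}
 \omega(g_i,g_j)=0\qquad(i\leqslant s,\ \ j\in S_i\cup\{s+1\}).
\end{equation}

Let $F\in X$, and suppose that the product in Lemma \ref{prod} is not zero.
We claim that, for each $i\leqslant s$, all basis vectors of level $i$ or
$i'$ lie in planes of levels $i,i'$. We argue by induction from the end of
the list. Let $v$ have level $i$. Since $\eps(g_i)=0$, it lies in a plane.
If $j$ is the other level of this plane, the plane contributes
$\pm\omega(g_i,g_j)$. By (\ref{orth}), $j\notin S_i\cup\{s+1\}$. By the
induction hypothesis, $j$ does not belong to a later pair. So $j=i'$. Since
$c_i=c_{i'}$, these planes also exhaust the vectors of level $i'$. This
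proves the claim.

The remaining basis vectors have level $s+1$, so they span lines, and
$F\in Q$. For every $F\in Q$, the product is the constant
\[
 \eps(g_{s+1})^{c_{s+1}}\prod_{i\leqslant s}\omega(g_i,e_{i'})^{c_i}=\pm1.
 \qedhere
\]
\end{proof}

\setcounter{section}{2}\setcounter{subsection}{0}
\section*{\S\,\,2.\quad $\cD$-modules}

\subsection{Standard facts}

Let $H$ be $K_\C$ or $P_\C$. It has finitely many orbits on $\cX$. Each
stabilizer is the group of units of a subalgebra of ${\rm End}(V)$, and hence
is connected. In this section, functions are $H$-invariant and $\Z$-valued,
and $\cD$-modules are algebraic, coherent, and $H$-equivariant.

We denote by $\chi_\cM(F)$ the Euler characteristic of the stalk at $F$ of
the holomorphic solution complex of $\cM$. We denote by $\Ch\cM$ the
characteristic variety. We quote the following facts from
[Hotta-Takeuchi-Tanisaki 2008] and [Kashiwara-Schapira 1990].

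\medskip
(D1)\ \ Our $\cD$-modules are regular holonomic. The irreducible ones are
the minimal extensions of the structure sheaves of the orbits. By
triangularity, $\cM\mapsto\chi_\cM$ is therefore an isomorphism from the
Grothendieck group onto the group of functions.

(D2)\ \ For an affine open set $j:U\hookrightarrow X$, we have
$\chi_{j_*\cO_U}=\one_U$. For a smooth connected closed subvariety $Z$, the
direct image $\cB_Z$ of $\cO_Z$ has $\chi_{\cB_Z}=\pm\one_Z$.

(D3)\ \ Let $\pi_1:Y\to Y_1$ and $\pi_2:Y\to Y_2$ be smooth maps between
smooth connected projective varieties. Let $\cM$ be a regular holonomic
module on $Y_2$, and put $\cN_i=H^i(\pi_{1+}\pi_2^*\cM)$. Then
\[
 \sum_i(-1)^i\chi_{\cN_i}(y)=\pm\int_{\pi_1^{-1}(y)}\chi_\cM\circ\pi_2 ,
\]
with a sign independent of $y$. If $\zeta\in\Ch\cN_i$, then
$\pi_1^*\zeta=\pi_2^*\tilde\zeta$ at some point of $Y$, for some
$\tilde\zeta\in\Ch\cM$.

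\subsection{Small functions}

Let $\mu:T^*\cX\to\fg^*$ be the moment map. We call a $\cD$-module $\cM$
{\it small} if $\dim\mu(\Ch\cM)<d$. We call a function {\it small} if it is
an integer combination of functions $\chi_\cM$ with $\cM$ small. A holonomic
module on $X_\bb$ has $\dim\Ch\cM\leqslant\dim X_\bb$. Hence every function
supported on a component of dimension less than $d$ is small.

\begin{lem}\label{pres}
If $g\in\SL(\ell,\Z)$ and $\phi$ is small, then $T_g\phi$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{law}, we may assume that $g$ is $1\pm E_{r,r+1}$ or
$1\pm E_{r+1,r}$. In the first case, $t_g(F,F')\neq0$ means that
$F'_r\subseteq F_r$ and $F'_j=F_j$ for $j\neq r$. In the second case the
inclusion is reversed. So on each product of two components, $t_g$ is zero or
$\pm\one_Y$ for a closed $G_\C$-orbit $Y$. We apply (D3) to the two
projections of $Y$. They are $G_\C$-equivariant, so
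$\pi_1^*\zeta=\pi_2^*\tilde\zeta$ implies $\mu(\zeta)=\mu(\tilde\zeta)$.
Therefore $\mu(\Ch\cN_i)\subseteq\mu(\Ch\cM)$.
\end{proof}

\begin{prop}\label{triv}
For every $g\in\Sigma$ and every function $\phi$ on $\cX$, the function
$(T_g\phi-\phi)|_X$ is small.
\end{prop}

\begin{proof}
Since $T_{gh}\phi-\phi=(T_g-1)T_h\phi+(T_h-1)\phi$, we may assume that
$g=1+zE_{ij}$ with $i\neq j$ and $c_j\geqslant c_i$. Let $F\in X$ and
$t_g(F,F')\neq0$. In a common adapted basis, some number $a$ of vectors have
levels $(i,j)$, and every other vector has the same level in both flags. If
$a=0$, then $F'=F$ and $t_g(F,F')=1$. If $a>0$, then $F'\in X_{\bb(a)}$ with
$\bb(a)=\bc-ae_i+ae_j$. Hence
\[
 (T_g\phi-\phi)|_X=\sum_{a>0}T_g\bigl(\phi\,\one_{X_{\bb(a)}}\bigr)\big|_X .
\]
By (\ref{dim}), $\dim X_{\bb(a)}=d-a(c_j-c_i+a)<d$. So each term is small by
Lemma \ref{pres}.
\end{proof}

The components of $X^\theta=X\cap\cX^\theta$ are $K_\C$-orbits, each a
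product of flag varieties of $V_+$ and $V_-$. We apply the proposition to
Proposition \ref{key} with $H=K_\C$, and to Lemma \ref{cell} with $H=P_\C$.

\begin{cor}\label{two}
For suitable signs, $\one_Q\pm\one_{X^\theta}$ and $\one_C\pm\one_{\{x\}}$
are small.
\end{cor}

\setcounter{section}{3}\setcounter{subsection}{0}
\section*{\S\,\,3.\quad $\U(m,n)$}

\subsection{Localization}

Let $\cL_\eta=G_\C\times_{P_\C}\C_\eta$. For a $\cD$-module $\cM$ on $X$, we
consider the $\fg$-module $\Gamma_\eta(\cM)=\Gamma(X,\cL_\eta\otimes\cM)$.
We quote three general results.

\medskip
(R1)\ \ ([Beilinson-Bernstein 1981])\ \ If
$\eta_1\leqslant\cdots\leqslant\eta_\ell$, then $\Gamma_\eta$ is exact and
fully faithful, and it takes irreducible modules to irreducible modules.
(The statement for $X$ follows by pull-back to the full flag variety.) This
applies to $\eta=\lambda'$ and to $\eta=-\lambda$.

(R2)\ \ ([Hecht-Mili\v{c}i\'c-Schmid-Wolf 1987]; see [Oshima 2011],
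Theorem 4.1, for partial flag varieties)\ \ Let $Z$ be a component of
$X^\theta$. Let $\fq$ be a $\theta$-stable parabolic subalgebra opposite to
the stabilizer of a point of $Z$. Then
$\Gamma_{\lambda'}(\cB_Z)\cong A_\fq(\lambda)$. This module is unitarizable
([Vogan 1984]).

(R3)\ \ ([Vogan 1978], [Joseph 1978])\ \ Let $W\neq0$ be a Harish-Chandra
module of finite length or a module in category $\cO$. Then
$\Dim(U(\fg)/\Ann W)=2\Dim W$.
\medskip

The correspondence $Z\mapsto\fq$ in (R2) is a bijection onto the
$K_\C$-conjugacy classes of $\theta$-stable parabolic subalgebras conjugate
to $\fp$. We call a $\fg$-module $W$ {\it small} if $\Dim W<d$, and
{\it large} if $\Dim W=d$.

\begin{lem}\label{gk}
$\Dim\Gamma_\eta(\cM)\leqslant\dim\mu(\Ch\cM)\leqslant d$. In particular,
$\Gamma_\eta$ takes small modules to small modules.
\end{lem}

\begin{proof}
A good filtration of $\cM$ induces a filtration of the $U(\fg)$-module
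$\Gamma_\eta(\cM)$. The associated graded module embeds in
$\Gamma(X,\cL_\eta\otimes\gr\cM)$. Since $\mu$ is proper, the latter is a
finitely generated $S(\fg)$-module supported in $\mu(\Ch\cM)$.
\end{proof}

\subsection{Constituents of the maximal Gelfand-Kirillov dimension}

\begin{prop}\label{const}
The large irreducible constituents of $I(\lambda')$ are exactly the large
modules $A_\fq(\lambda)$. They are pairwise non-isomorphic, and each occurs
once.
\end{prop}

\begin{proof}
The space $\theta x_{\ell-i}$ is the orthogonal complement of $x_i$ for the
definite form, so $x\in Q$. The stabilizer of $x$ in $K_\C$ is
$K_\C\cap P_\C\cap\theta P_\C\theta$, which is the complexification of
$K\cap P$. Hence $Q$ is affine. By the Peter-Weyl theorem, restriction to
$G/P=K/(K\cap P)$ identifies the regular sections of $\cL_{\lambda'}$ on $Q$
with the $K$-finite smooth sections on $G/P$. Restriction commutes with
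$\fg$, so $\Gamma_{\lambda'}(j_*\cO_Q)\cong I(\lambda')$.

By Corollary \ref{two}, (D1), and (D2), the class of $j_*\cO_Q$ equals
$\sum_Z\pm[\cB_Z]$ modulo classes of small modules. Here $Z$ runs over the
components of $X^\theta$. We apply the exact functor $\Gamma_{\lambda'}$.
By (R2) and Lemma \ref{gk},
\[
 [I(\lambda')]=\sum_\fq\pm[A_\fq(\lambda)]
 \quad\text{modulo classes of small modules.}
\]
By (R1), the $A_\fq(\lambda)$ are irreducible and pairwise non-isomorphic.
Multiplicities are non-negative, so the sign of each large one is $+$.
\end{proof}

\begin{prop}\label{verma}
The module $M(-\lambda-2\delta)$ is irreducible and large. There is an
embedding $\iota:M(-\lambda-2\delta)\hookrightarrow M(-\lambda')$, and its
cokernel is small.
\end{prop}

\begin{proof}
Let $\bar\fn$ be the nilradical of a parabolic subalgebra opposite to $\fp$.
Every $M(\eta)$ is free of rank one over the domain $U(\bar\fn)$, so its
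nonzero submodules are large. We have
$\Gamma_{-\lambda}(\cB_{\{x\}})=M(-\lambda-2\delta)$, which is irreducible by
(R1).

For a maximal torus of $P_\C$, the cell $C$ is equivariantly isomorphic to
$\fn$. The fiber of $\cL_{-\lambda}$ at its origin has weight $-\lambda'$.
So $\Gamma_{-\lambda}(j_*\cO_C)$ has the same formal character as
$M(-\lambda')$, and hence the same constituents. As in the preceding proof,
Corollary \ref{two} gives $[M(-\lambda')]=\pm[M(-\lambda-2\delta)]$ modulo
classes of small modules. Thus $M(-\lambda-2\delta)$ is the only large
constituent of $M(-\lambda')$, and it occurs once. An irreducible submodule
of $M(-\lambda')$ is large, so it is this constituent, and the quotient by it
is small.
\end{proof}

\subsection{The socle}

Let $R$ denote right differentiation. The formula
$\langle f,u\otimes1\rangle=(R(u)f)(1)$ defines a $\fg$-invariant pairing of
$I(\eta)$ with $M(-\eta)$. Since $G$ is connected and $K$-finite vectors are
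real analytic, it embeds $I(\eta)$ in the dual space $M(-\eta)^*$. If
$\iota(1\otimes1)=u\otimes1$, the induced intertwining operator is
\[
 \varphi=R(u):I(\lambda')\longrightarrow I(\lambda+2\delta).
\]
It is the restriction of the transpose of $\iota$. Together with Proposition
\ref{verma}, the following result proves Theorem A.

\begin{thm}\label{main}
We have
\[
 \Socle(I(\lambda+2\delta))=\varphi(I(\lambda'))\cong
 \bigoplus_{\fq\,:\,\Dim A_\fq(\lambda)=d}A_\fq(\lambda).
\]
The quotient of $I(\lambda+2\delta)$ by its socle is small.
\end{thm}

\begin{proof}
Put $I=I(\lambda+2\delta)$, $J=I(\lambda')$, and $S=\varphi(J)$. We first
make three observations.

(a)\ \ {\it Every nonzero submodule $W$ of $I$ is large.} Since
$M(-\lambda-2\delta)$ is irreducible, its pairing with $W$ is nondegenerate on
both sides. So their annihilators correspond under the principal
anti-automorphism of $U(\fg)$, and (R3) gives $\Dim W=d$.

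(b)\ \ {\it The kernel of $\varphi$ is small.} It embeds in the dual of the
cokernel of $\iota$. So it is killed by the image of the annihilator of this
small module under the same anti-automorphism, and (R3) applies again.

(c)\ \ {\it $I$ is the Hermitian dual $J^h$ of $J$.} The indefinite form
identifies $x_{i'}/x_{i'-1}$ with the conjugate dual of $x_i/x_{i-1}$.
Therefore $\overline{\xi_{\lambda'}}=\xi_{-\lambda}$ and $\xi_{2\delta}>0$ on
$P$. So $f_1\bar f_2$ is a density on $G/P$ for $f_1\in I$ and $f_2\in J$,
and integration gives the duality.

Hermitian duality is exact and preserves $\Dim$. It fixes each
$A_\fq(\lambda)$, because these modules are unitarizable. By (c) and
Proposition \ref{const}, the large constituents of $I$ are the large
$A_\fq(\lambda)$, each occurring once. By (b), all of them occur in $S$.
Hence $I/S$ is small, and (a) gives $\Socle(I)\subseteq S$.

Suppose that $S/\Socle(I)$ has an irreducible quotient $W$. Then $W$ is a
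quotient of $J$, so $W^h$ embeds in $I$. By (a), $W^h$ is one of the large
$A_\fq(\lambda)$, and so $W\cong W^h$. This module occurs in both
$\Socle(I)$ and $S/\Socle(I)$, which contradicts multiplicity one. Thus
$S=\Socle(I)$. By (a), its constituents are all large, so it is the stated
direct sum.
\end{proof}

The open $G$-orbits $D$ in $X$ correspond bijectively to the closed
$K_\C$-orbits ([Matsuki 1988]). Let ${\mathcal A}_D$ be the $K$-finite part
of the cohomology of the canonical bundle on $D$, in the degree equal to the
dimension of the corresponding closed orbit. By [Wong 1993], the modules
${\mathcal A}_D$ are the modules $A_\fq(0)$. The orbit $D$ is called
{\it good} if $\Dim{\mathcal A}_D=d$. Taking $\lambda=0$, we obtain:

\begin{cor}
$\displaystyle\Socle(I(2\delta))\cong\bigoplus_{D\text{ good}}{\mathcal A}_D$.
\end{cor}

\subsection*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

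{\sf [Barbasch-Vogan 1983]} D.\ Barbasch and D.\ A.\ Vogan Jr., Weyl group
representations and nilpotent orbits, in: Representation Theory of Reductive
Groups, Progr.\ Math.\ 40, Birkh\"auser, 1983, 21--33.

{\sf [Beilinson-Bernstein 1981]} A.\ Beilinson and J.\ Bernstein,
Localisation de $\fg$-modules, {\it C.\ R.\ Acad.\ Sci.\ Paris} {\bf 292}
(1981), 15--18.

{\sf [Beilinson-Lusztig-MacPherson 1990]} A.\ Beilinson, G.\ Lusztig, and
R.\ MacPherson, A geometric setting for the quantum deformation of $\GL_n$,
{\it Duke Math.\ J.} {\bf 61} (1990), 655--677.

{\sf [Bia{\l}ynicki-Birula 1973]} A.\ Bia{\l}ynicki-Birula, On fixed point
schemes of actions of multiplicative and additive groups, {\it Topology}
{\bf 12} (1973), 99--103.

{\sf [Borho-Brylinski 1985]} W.\ Borho and J.-L.\ Brylinski, Differential
operators on homogeneous spaces III, {\it Invent.\ Math.} {\bf 80} (1985),
1--68.

{\sf [Borho-Jantzen 1977]} W.\ Borho and J.\ C.\ Jantzen, \"Uber primitive
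Ideale in der Einh\"ullenden einer halbeinfachen Lie-Algebra,
{\it Invent.\ Math.} {\bf 39} (1977), 1--53.

{\sf [Ginzburg 1991]} V.\ Ginzburg, Lagrangian construction of the enveloping
algebra $U(\mathfrak{sl}_n)$, {\it C.\ R.\ Acad.\ Sci.\ Paris} {\bf 312}
(1991), 907--912.

{\sf [Hecht-Mili\v{c}i\'c-Schmid-Wolf 1987]} H.\ Hecht, D.\ Mili\v{c}i\'c,
W.\ Schmid, and J.\ A.\ Wolf, Localization and standard modules for real
semisimple Lie groups I, {\it Invent.\ Math.} {\bf 90} (1987), 297--332.

{\sf [Hotta-Takeuchi-Tanisaki 2008]} R.\ Hotta, K.\ Takeuchi, and
T.\ Tanisaki, $D$-Modules, Perverse Sheaves, and Representation Theory,
Progr.\ Math.\ 236, Birkh\"auser, 2008.

{\sf [Joseph 1978]} A.\ Joseph, Gelfand-Kirillov dimension for the
annihilators of simple quotients of Verma modules,
{\it J.\ London Math.\ Soc.} (2) {\bf 18} (1978), 50--60.

{\sf [Kashiwara-Schapira 1990]} M.\ Kashiwara and P.\ Schapira, Sheaves on
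Manifolds, Grundlehren Math.\ Wiss.\ 292, Springer, 1990.

{\sf [Matsuki 1979]} T.\ Matsuki, The orbits of affine symmetric spaces under
the action of minimal parabolic subgroups, {\it J.\ Math.\ Soc.\ Japan}
{\bf 31} (1979), 331--357.

{\sf [Matsuki 1988]} T.\ Matsuki, Closure relations for orbits on affine
symmetric spaces under the action of parabolic subgroups. Intersections of
associated orbits, {\it Hiroshima Math.\ J.} {\bf 18} (1988), 59--67.

{\sf [Matumoto 1993]} H.\ Matumoto, On the existence of homomorphisms between
scalar generalized Verma modules, {\it Contemp.\ Math.} {\bf 145} (1993),
259--274.

{\sf [Matumoto 1996]} H.\ Matumoto, On the representations of $U(m,n)$
unitarily induced from derived functor modules, {\it Compositio Math.}
{\bf 100} (1996), 1--39.

{\sf [Matumoto 2003]} H.\ Matumoto, The edge-of-wedge type embeddings of
derived functor modules for the type A classical groups, arXiv:math/0305329.

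{\sf [Matumoto-Trapa 2007]} H.\ Matumoto and P.\ E.\ Trapa, Derived functor
modules arising as large irreducible constituents of degenerate principal
series, {\it Compositio Math.} {\bf 143} (2007), 222--256.

{\sf [Oshima 2011]} Y.\ Oshima, On the restriction of Zuckerman's derived
functor modules $A_\fq(\lambda)$ to reductive subgroups, arXiv:1107.2833.

{\sf [Trapa 2001]} P.\ E.\ Trapa, Annihilators and associated varieties of
$A_\fq(\lambda)$ modules for $U(p,q)$, {\it Compositio Math.} {\bf 129}
(2001), 1--45.

{\sf [Vogan 1978]} D.\ A.\ Vogan Jr., Gelfand-Kirillov dimension for
Harish-Chandra modules, {\it Invent.\ Math.} {\bf 48} (1978), 75--98.

{\sf [Vogan 1984]} D.\ A.\ Vogan Jr., Unitarizability of certain series of
representations, {\it Ann.\ of Math.} {\bf 120} (1984), 141--187.

{\sf [Vogan-Zuckerman 1984]} D.\ A.\ Vogan Jr.\ and G.\ Zuckerman, Unitary
representations with non-zero cohomology, {\it Compositio Math.} {\bf 53}
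(1984), 51--90.

{\sf [Wong 1993]} H.\ Wong, Dolbeault cohomologies and Zuckerman modules,
{\it Contemp.\ Math.} {\bf 154} (1993), 217--223.

}

\end{document}
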